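\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\UU}{\mathbb{U}}

\title{Strong randomness notions, initial segment complexity\\ and a question of Miller and Nies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for every $n\geq 2$, the weakly $n$-random, the Schnorr $n$-random and the computably $n$-random reals are closed upward in the $K$-degrees. This answers a question of Miller and Nies, including the case of weak $2$-randomness raised by Miller and Yu. For the first two notions the result also holds in the $C$-degrees and the van Lambalgen degrees. For the third, we prove that every real $K$-above a Demuth random real $x$ has the same $LR$-degree as $x$.
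\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the extent to which the complexity of the initial segments of a real determines how random the real is. Write $x\leq_K y$ if $K(x\uh n)\leq K(y\uh n)+O(1)$, where $K$ is prefix-free complexity. By the Levin--Schnorr theorem, the Martin-L\"of random reals are closed upward under $\leq_K$. Miller and Yu~\cite{MY08} proved the same for the $n$-random reals. Three standard notions lie between $(n-1)$-randomness and $n$-randomness, and Miller and Nies~\cite[Question 9.2]{MN06} asked whether, for $n\geq 2$, upward closure holds for
\begin{itemize}
\item[(a)] weak $n$-randomness;
\item[(b)] Schnorr $n$-randomness; and
\item[(c)] computable $n$-randomness.
\end{itemize}
The case of weak $2$-randomness is a question of Miller and Yu. Wang's recent account of the $K$-degrees~\cite{Wang26} lists the problem as open. We answer all three parts positively.

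\begin{theorem}\label{thm:main}
Let $n\geq 2$ and $x\leq_K y$. If $x$ is weakly $n$-random, Schnorr $n$-random or computably $n$-random, then $y$ has the same property.
\end{theorem}

The closest earlier results are these. Miller and Yu~\cite{MY08} showed that for random reals, $x\leq_K y$ implies $y\leq_{LR}x$. Miller~\cite{Miller09} showed that a random $x$ is $2$-random exactly when $K(\ell)-K^x(\ell)$ does not tend to infinity, and that only countably many reals are $K$-above a $2$-random real. Yu~\cite{Yu12} described Schnorr $2$-randomness in terms of Martin-L\"of randomness relative to low oracles. The case $n=2$ of (b) is close to that work, and we do not claim it as new.

For (a) and (b) we refine Miller's criterion, and use only that $y\leq_{LR}x$. For (c) we prove the reverse of the Miller--Yu inequality: if $x$ is Demuth random and $x\leq_K y$, then $x\leq_{LR}y$. In particular, moving up in the $K$-degrees from a $2$-random real never leads to a higher level of $n$-randomness. This contrasts with Liu's theorem~\cite{Liu26} that one can always move strictly up.

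Our starting point is the \emph{slowdown functional} that Bienvenu and Porter~\cite{BP12} used to refute the $wtt$-version of Demuth's theorem. It sends $x$ to $1^{t_0}01^{t_1}0\ldots$, where the $t_i$ are running times of computations with oracle $x$. Times thereby become lengths, which initial segment complexity can detect. We make the same conversion, but choose the lengths at which a real is examined instead of padding it. In the last section we also follow~\cite{BP12} in transporting randomness through the measure induced by a truth-table functional.

Here is the plan. Section~\ref{sec:background} recalls the results we need. Section~\ref{sec:w2r} treats weak $2$-randomness, and Section~\ref{sec:others} completes (a) and (b). Section~\ref{sec:demuth} studies the reals $K$-above a Demuth random real, and Section~\ref{sec:cr} deduces (c). The proofs of three auxiliary lemmas are deferred to an appendix.

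Standard material on computability and randomness can be found in~\cite{DH10,Nies09}. Elements of $\cs$ are called reals, $x\uh n$ is the prefix of $x$ of length $n$, and $\preceq$ is the prefix relation. We write $[\sigma]$ for the cylinder of $\sigma\in\str$ and $\lambda$ for Lebesgue measure. We fix a universal prefix-free oracle machine $\UU$, with associated complexity $K^x$. A computation of $t$ steps reads at most the first $t$ bits of its oracle. The relation $\leq_C$ is defined like $\leq_K$, with plain complexity. Logarithms are binary, and ``random'' alone means Martin-L\"of random.

\section{Background}\label{sec:background}

\subsection{Notions of randomness}

A real is \emph{$n$-random}, \emph{computably $n$-random} or \emph{Schnorr $n$-random} if it is respectively Martin-L\"of, computably or Schnorr random relative to $\emptyset^{(n-1)}$. It is \emph{weakly $n$-random} if it lies in no null $\Pi^0_n$ class. For $n\geq2$ each of these four notions implies the next, and the last implies $(n-1)$-randomness. Weak $n$-randomness coincides with weak $2$-randomness relative to $\emptyset^{(n-2)}$ (see~\cite[Section 7.2]{DH10}).

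\begin{definition}
A \emph{limit test} is a sequence $(\mathcal G_k)$ of $\Sigma^0_1$ classes such that $\lambda(\mathcal G_k)=O(2^{-k})$ and an index for $\mathcal G_k$ is computable from $\emptyset'$, uniformly in $k$. It is a \emph{Demuth test} if the indices have a computable approximation with a computably bounded number of changes. A real \emph{passes} the test if it lies in only finitely many $\mathcal G_k$. A real is \emph{Demuth random} if it passes all Demuth tests.
\end{definition}

Demuth random reals are random. The following known fact shows that Schnorr $2$-random reals are Demuth random.

\begin{lemma}\label{lem:limit}
A Schnorr $2$-random real passes every limit test. Any other real lies in infinitely many members of some $\emptyset'$-computable sequence of clopen sets $\mathcal G_k$, given by canonical indices, with $\lambda(\mathcal G_k)\leq4^{-k}$.
\end{lemma}

\begin{proof}
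This is proved in Appendix~\ref{appendix}.
\end{proof}

\subsection{Complexity and weak reducibilities}

We often use the coding theorem: if $F\geq0$ is summable and lower semicomputable in $z$, then $K^z\leq-\log F+O(1)$. Two instances are
\begin{equation}\label{eq:coding}
\sum_\tau 2^{-K(\tau,\sigma)}=O(2^{-K(\sigma)})
\qquad\text{and}\qquad
\int 2^{-K^z(\ell)}\,d\lambda(z)=O(2^{-K(\ell)}).
\end{equation}

One writes $y\leq_{LR}x$ if $\MLR^x\subseteq\MLR^y$, where $\MLR^x$ is the class of reals random relative to $x$. On random reals, this is equivalent to the van Lambalgen reducibility $x\leq_{vL}y$ of~\cite{MY08}.

\begin{theorem}[Miller and Yu \cite{MY08}]\label{thm:MY}
Let $x$ be random.
\begin{enumerate}
\item $\sum_\ell 2^{\ell-K(x\uh\ell)}<\infty$. Consequently $K^x(\ell)\leq K(x\uh\ell)-\ell+O(1)$.
\item If $x\leq_K y$ or $x\leq_C y$, then $y$ is random and $y\leq_{LR}x$.
\end{enumerate}
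\end{theorem}

\begin{theorem}[Kjos-Hanssen, Miller and Solomon \cite{KMS12}]\label{thm:LK}
We have $y\leq_{LR}x$ if and only if $K^x\leq K^y+O(1)$.
\end{theorem}

A real $x$ is \emph{$K$-trivial relative to $y$} if $K^y(x\uh j)\leq K^y(j)+O(1)$. We need the relativized form of two results on $K$-triviality.

\begin{theorem}[Nies \cite{Nies05}; see {\cite[Chapter 5]{Nies09}}]\label{thm:Nies}
Let $x$ be $K$-trivial relative to $y$. Then $x\oplus y\leq_{LR}y$. Moreover, $x$ has a $y$-computable approximation in which the number of changes of $x(j)$ is bounded by a computable function of $j$.
\end{theorem}

The bound in the second assertion needs no oracle. Indeed, the approximation obeys the standard cost function relative to $y$, and from a stage computable in $j$ onward, a change of $x(j)$ costs at least a constant times $(j+1)^{-2}$.

\section{On weak 2-randomness}\label{sec:w2r}

In this section we prove the following.

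\begin{theorem}\label{thm:w2r}
If $x$ is weakly $2$-random, $y$ is random and $y\leq_{LR}x$, then $y$ is weakly $2$-random.
\end{theorem}

We shall express weak $2$-randomness in terms of the function $K^x$ alone. The first step is to let a length serve as a stage of approximation, as is also done in the characterizations of $2$-randomness in~\cite{NST05,Miller09}.

\begin{lemma}\label{lem:slow}
Let $V(k,\ell)$ be a set of at most $2^{\ell-2k}$ strings of length $\ell$, computable uniformly in $k$ and $\ell$. If $x$ is random, there is $k_0$ such that for all $k\geq k_0$ and all $\ell$,
\[
x\uh\ell\in V(k,\ell)\ \Longrightarrow\ K^x(\ell)\leq K(\ell)-k.
\]
\end{lemma}

\begin{proof}
A member of $V(k,\ell)$ is described by $\ell$, $k$ and its position in that set. So its complexity is at most $K(\ell)+K(k)+\ell-2k+O(1)$. Now apply Theorem~\ref{thm:MY}(1).
\end{proof}

Suppose that $x$ lies in a null $\Pi^0_2$ class. The times at which $x$ enters the open sets defining the class may be very large. But each of them has a short description relative to $x$, and a quantifier over short descriptions is a bounded quantifier. This gives the characterization.

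\begin{proposition}\label{prop:w2r}
A random real $x$ fails to be weakly $2$-random if and only if there is a function $f\leq_T\emptyset'$ such that
\begin{equation}\label{eq:w2r}
(\forall k)(\exists t)\,\bigl[\,K^x(t)\leq f(k)\ \wedge\ (\forall\ell\geq t)\ K^x(\ell)\leq K(\ell)-k\,\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Suppose $x\in\bigcap_n\mathcal U_n$, where the $\mathcal U_n$ are decreasing, uniformly $\Sigma^0_1$, and have measures tending to $0$. Choose computable approximations $\mathcal U_n[\ell]$ that are generated by strings of length $\ell$, increase with $\ell$, decrease with $n$, and are empty for $n>\ell$. Put
\[
t_n=\min\{\ell:x\in\mathcal U_n[\ell]\}
\qquad\text{and}\qquad
g(k)=\min\{n:\lambda(\mathcal U_n)\leq4^{-k}\}.
\]
Then $g\leq_T\emptyset'$. Since $x$ computes $(t_n)$, there is $c$ with $K^x(t_n)\leq n+c$ for all $n$.

Given $k$ and $\ell$, take the least $n$ with $\lambda(\mathcal U_n[\ell])\leq4^{-k}$, and let $V(k,\ell)$ be the set of strings of length $\ell$ generating $\mathcal U_n[\ell]$. This $n$ is at most $g(k)$. Hence $x\uh\ell\in V(k,\ell)$ for every $\ell\geq t_{g(k)}$. By Lemma~\ref{lem:slow}, condition~\eqref{eq:w2r} holds with $f(k)=g(k+k_0)+c$.

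Conversely, fix $f\leq_T\emptyset'$ and let $\mathcal P$ be the class of all reals satisfying~\eqref{eq:w2r}. For $z\in\mathcal P$, the quantity $2^{K(\ell)-K^z(\ell)}$ tends to infinity. Its integral over $\cs$ is bounded by~\eqref{eq:coding}, so $\mathcal P$ is null by Fatou's lemma.

It remains to see that $\mathcal P$ is $\Pi^0_2$. Let $Q(z,q,k)$ say that $\UU^z(q)$ halts, and that $K^z(\ell)\leq K_s(\ell)-k$ for all $s$ and all $\ell\geq\UU^z(q)$. Here $K_s$ is the stage $s$ approximation to $K$ from above. The inequality is $\Sigma^0_1$, so $Q$ is $\Pi^0_2$. Now
\[
z\in\mathcal P\iff(\forall k)(\forall m)\Bigl[\,m<f(k)\ \vee\bigvee_{|q|\leq m}Q(z,q,k)\Bigr].
\]
The relation $m<f(k)$ is $\Delta^0_2$ and the disjunction is finite. So $\mathcal P$ is a null $\Pi^0_2$ class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w2r}]
By Theorem~\ref{thm:LK}, there is $c$ with $K^x\leq K^y+c$. If $y$ is not weakly $2$-random, it satisfies~\eqref{eq:w2r} for some $f\leq_T\emptyset'$. Then $x$ satisfies~\eqref{eq:w2r} for the function $k\mapsto f(k+c)+c$, so $x$ is not weakly $2$-random either.
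\end{proof}

\section{Upward closure for other notions of randomness}\label{sec:others}

Schnorr $2$-randomness has a similar description.

\begin{proposition}\label{prop:sr}
A random real $x$ fails to be Schnorr $2$-random if and only if there is $f\leq_T\emptyset'$ such that $K^x(f(k))\leq K(f(k))-k$ for infinitely many $k$.
\end{proposition}

\begin{proof}
For any $f\leq_T\emptyset'$, the classes $\{z:K^z(f(k))\leq K(f(k))-k\}$ have measure $O(2^{-k})$ by~\eqref{eq:coding}. They form a limit test, which gives one direction.

For the other, take clopen sets $\mathcal G_k$ as in Lemma~\ref{lem:limit}, and let $\mathcal G_k[\ell]$ be given by a computable approximation to their canonical indices. If $\mathcal G_k[\ell]$ has measure at most $4^{-k}$ and is generated by strings of length $\ell$, let $V(k,\ell)$ be the set of these strings. Otherwise let $V(k,\ell)$ be empty. Using $\emptyset'$, find $f(k)$ such that $V(k,f(k))$ generates $\mathcal G_k$, and apply Lemma~\ref{lem:slow}.
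\end{proof}

To reach the higher levels we relativize to a random oracle, as Miller and Yu do for $n$-randomness.

\begin{lemma}\label{lem:rel}
Suppose that $y$ and $z$ are random, $x\in\MLR^z$ and $y\leq_{LR}x$. Then $y\in\MLR^z$ and $y\oplus z\leq_{LR}x\oplus z$.
\end{lemma}

\begin{proof}
We use van Lambalgen's theorem and its relativizations. First, $z\in\MLR^x\subseteq\MLR^y$, so $y\in\MLR^z$. Next, if $r\in\MLR^{x\oplus z}$, then $z\oplus r\in\MLR^x\subseteq\MLR^y$, so $r\in\MLR^{y\oplus z}$.
\end{proof}

\begin{theorem}\label{thm:ab}
Let $n\geq2$, and let $x,y$ be random reals with $y\leq_{LR}x$. If $x$ is weakly $n$-random or Schnorr $n$-random, then $y$ has the same property. Hence both classes are closed upward under $\leq_K$, $\leq_C$ and $\leq_{vL}$.
\end{theorem}

\begin{proof}
Let $n=2$. Weak $2$-randomness is covered by Theorem~\ref{thm:w2r}. If $K^x\leq K^y+c$ and $y$ satisfies the condition of Proposition~\ref{prop:sr} with $f$, then $x$ satisfies it with $k\mapsto f(k+c)$. This covers Schnorr $2$-randomness.

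Let $n\geq3$. By the Ku\v{c}era--G\'acs theorem there is a random $z\equiv_T\emptyset^{(n-2)}$. Either hypothesis on $x$ gives $x\in\MLR^z$. By Lemma~\ref{lem:rel}, $y\in\MLR^z$ and $y\oplus z\leq_{LR}x\oplus z$. The case $n=2$, relativized to $z$, gives the result. The last assertion follows from Theorem~\ref{thm:MY}(2).
\end{proof}

\section{On the $K$-degrees above a Demuth random real}\label{sec:demuth}

Computable randomness requires a closer analysis of $\leq_K$. The main result of this section is the following.

\begin{theorem}\label{thm:rigid}
If $x$ is Demuth random and $x\leq_K y$, then $x$ is $K$-trivial relative to $y$.
\end{theorem}

\begin{corollary}\label{cor:rigid}
Let $x$ be Demuth random and $x\leq_K y$. Then $x\equiv_{LR}y$ and $y\leq_T x'$. In particular, the $K$-cone above $x$ is countable. For each $n\geq 2$, $x$ is $n$-random if and only if $y$ is, and likewise for weak and Schnorr $n$-randomness.
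\end{corollary}

\begin{proof}
Theorems~\ref{thm:rigid}, \ref{thm:Nies} and~\ref{thm:MY} give $x\oplus y\leq_{LR}y\leq_{LR}x$. So $x\equiv_{LR}y$, and by Theorem~\ref{thm:LK}, $y$ is $K$-trivial relative to $x$. Thus $y\leq_T x'$. The last assertion follows from Theorem~\ref{thm:ab} and from Lemma~\ref{lem:rel} with a random $z\equiv_T\emptyset^{(n-1)}$.
\end{proof}

Martin-L\"of randomness would not suffice here, since some random reals have uncountable upper cones~\cite{MY11}.

\subsection{Recovering $y$ from $x$ at many lengths}

The idea is to find lengths $n$ at which a shortest description of $x\uh n$ also describes $y\uh n$. At such a length, the inequality $K(x\uh n)\leq K(y\uh n)+O(1)$ leaves $x\uh n$ no room for information that $y\uh n$ lacks. The next proposition supplies many such lengths.

\begin{proposition}\label{prop:weights}
There are a computable sequence of integers $M_N\geq N$ with $M_{N+1}\geq3M_N$, uniformly computable functions $w_N:\str\to\mathbb Q^{\geq0}$ for $N\geq 1$, and a constant $c_0$, with the following properties.
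\begin{itemize}
\item[(i)] $w_N(\rho)=0$ unless $M_N<|\rho|\leq3M_N$.
\item[(ii)] $\sum_{\rho\succeq\alpha}w_N(\rho)2^{-|\rho|}=2^{-|\alpha|}$ whenever $|\alpha|\leq N$.
\item[(iii)] Let $x$ be Demuth random and $x\leq_K y$. Call $n$ \emph{good} if $K(x\uh n,y\uh n)\leq K(x\uh n)+c_0$. Then for all sufficiently large $N$,
\[
\sum_{n\text{ good}}w_N(y\uh n)\geq\frac15.
\]
\end{itemize}
\end{proposition}

We first show how the theorem follows. Once again a running time is converted into a length.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Code triples $(q,t,j)$, consisting of a program and two numbers, by integers $N=\langle q,t,j\rangle\geq\max(1,t,j)$. Say that $N$ is \emph{correct} for an oracle if $\UU$, with that oracle and input $q$, halts in exactly $t$ steps with output $j$. This depends only on the first $N$ bits of the oracle. By (ii),
\[
\sum_{N=\langle q,t,j\rangle}\ \sum_{\rho\,:\,N\text{ correct for }\rho}2^{-|q|}w_N(\rho)2^{-|\rho|}
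=\int\sum_{q\,:\,\UU^z(q)\text{ halts}}2^{-|q|}\,d\lambda(z)\leq1.
\]
So if $N=\langle q,t,j\rangle$ is correct for $\rho$ and $w_N(\rho)>0$, the coding theorem gives
\[
K(\rho)\leq|\rho|+|q|-\log w_N(\rho)+O(1).
\]

Given $j$, let $q$ be a shortest $y$-program for $j$, let $t$ be its running time, and let $N=\langle q,t,j\rangle$. Suppose that $n$ is good and $w_N(y\uh n)>0$. By (i), $n$ determines $N$ and hence $j$, and $n>j$. Therefore
\begin{align*}
K(x\uh j,y\uh n)&\leq K(x\uh n,y\uh n)+O(1)\leq K(y\uh n)+O(1)\\
&\leq n+K^y(j)-\log w_N(y\uh n)+O(1).
\end{align*}
Put $F(\tau)=\sum_n2^{n-K(\tau,y\uh n)}$. Summing over the good $n$ and using (iii), we get $-\log F(x\uh j)\leq K^y(j)+O(1)$ for all large $j$. The function $F$ is lower semicomputable in $y$. It is summable by~\eqref{eq:coding} and Theorem~\ref{thm:MY}, since $y$ is random. Hence $K^y(x\uh j)\leq K^y(j)+O(1)$.
\end{proof}

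\subsection{Proof of Proposition~\ref{prop:weights}}

We shall show that $x\uh\ell$ usually determines a short list of candidates for $y\uh\ell$, and that a computable label singles out the right one. We then look at places where $y\uh\ell$ is followed by a run of zeros whose length codes this label. At the end of the run the complexity of $y$ has dropped by the length of the run. The complexity of $x$ must drop too, and the size of its drop reveals the label.

The labels come from the following variant of Schulman's tree codes~\cite{Schulman96}. Given a set $\mathcal C$ of nonempty strings, call $\sigma\in\mathcal C$ \emph{$\varepsilon$-supported} if for every $d$ with $1\leq d\leq|\sigma|$, at least $\varepsilon d$ of the $d$ longest prefixes of $\sigma$ (counting $\sigma$) lie in $\mathcal C$.

\begin{lemma}\label{lem:labels}
From an integer $W\geq1$ and a rational $\varepsilon\in(0,1)$ one can compute an integer $\Lambda$ with the following property. For each $L\geq1$ one can compute a labelling of the strings of length at most $L$ by numbers less than $\Lambda$ such that the following holds.

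Let $\mathcal C$ be a set of nonempty strings of length at most $L$, with at most $W$ of each length. Call $\sigma\in\mathcal C$ \emph{identified} if it is $\varepsilon$-supported and no other $\varepsilon$-supported member of $\mathcal C$ has the same length and label. Then every string has at most $2\varepsilon L$ prefixes that lie in $\mathcal C$ and are not identified.
\end{lemma}

\begin{proof}
This is proved in Appendix~\ref{appendix}.
\end{proof}

\paragraph{The weights.}
Fix $N\geq1$, and put $P=2^{4N}$ and $H=P^7$. We define parameters for each \emph{scale} $h<H$ by recursion, starting from $\eta_0=1$. Given $\eta_h$, let
\[
W_h=P/\eta_h,\qquad\varepsilon_h=\eta_h/H,
\]
and let $\Lambda_h$ be given by Lemma~\ref{lem:labels} for $W_h$ and $\varepsilon_h$. Let $u(h,b)$, for $b<\Lambda_h$, be the first $\Lambda_h$ terms of $2^N,2^{N+1},\ldots$ not used at earlier scales. Let $U_h$ be the largest of them, and put
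\[
\eta_{h+1}=\eta_h2^{-U_h}/H.
\]
Finally let $U=U_{H-1}$ and $M=M_N=2^{10}\,8^UH^2M_{N-1}$, where $M_0=1$.

Let $\beta_h$ be the labelling given by Lemma~\ref{lem:labels} for $W_h$, $\varepsilon_h$ and $L=2M$. Write $u_h(\sigma)=u(h,\beta_h(\sigma))$. Let $\mathcal W$ be the set of strings $\sigma$ with $M<|\sigma|\leq2M$, equipped with the probability distribution $\mu(\sigma)=2^{-|\sigma|}/M$.

A \emph{mark} of a real $z$, or of a string $z$ of length $3M$, is a pair $(h,\ell)$ with $h<H$ and $M<\ell\leq2M$ such that
\[
(z\uh\ell)\,0^u\preceq z,\qquad\text{where }u=u_h(z\uh\ell).
\]
This mark has \emph{run length} $u$ and \emph{weight} $2^u/(MH)$, and it \emph{ends} at $\ell+u$. Define
\[
w_N(\rho)=\sum\Bigl\{\frac{2^{u_h(\sigma)}}{MH}:\ h<H,\ \sigma\in\mathcal W,\ \rho=\sigma0^{u_h(\sigma)}\Bigr\}.
\]
Thus $w_N(z\uh n)$ is the total weight of the marks of $z$ ending at $n$. Property (i) holds because $U\leq M$. Property (ii) holds because its left-hand side equals $\sum_{\sigma\in\mathcal W,\,\sigma\succeq\alpha}\mu(\sigma)$.

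To prove (iii), let $x$ be Demuth random and suppose $K(x\uh n)\leq K(y\uh n)+c$ for all $n$. Then $y$ is random and $y\leq_{LR}x$.

\paragraph{Step 1: $y$ has many marks.}
For $z$ distributed according to $\lambda$, let $Z_\ell$ be the total weight of the marks of $z$ with second coordinate $\ell$. Then $0\leq Z_\ell\leq2^U/M$, the variable $Z_\ell$ depends only on $z\uh(\ell+U)$, and its expectation given $z\uh\ell$ is $1/M$. So $Z_\ell$ and $Z_{\ell'}$ are uncorrelated when $|\ell-\ell'|\geq U$. The total weight therefore has mean $1$ and variance at most $2U4^U/M$. By Chebyshev's inequality it is less than $1/2$ with probability at most $2^{-N}$. These events are uniformly computable clopen sets and $y$ is random. So for large $N$ the marks of $y$ have total weight at least $1/2$.

\paragraph{Step 2: a small family of maps.}
For each program $q$ with $|q|<N$, let $\mathcal D_q$ be the $\Sigma^0_1$ class of oracles $z$ such that $\UU^z(q)$ is a string of length $3M$. For $0\leq i\leq4^N$, call $a=(q,i)$ \emph{active} if the enumeration of $\mathcal D_q$ reaches measure at least $i4^{-N}$ at a finite stage. In that case let $\mathcal D_{q,i}$ be the clopen set enumerated by the first such stage. There are at most $P$ pairs $a$, and $K(N,a)\leq3N+O(\log N)$.

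Let $\mathcal E^0$ be the union over $q$ of the sets $\mathcal D_q\setminus\mathcal D_{q,i}$, where $i$ is greatest such that $(q,i)$ is active. Then $\lambda(\mathcal E^0)\leq2^{-N}$.

For active $a=(q,i)$, consider the map $z\mapsto\UU^z(q)$ on $\mathcal D_{q,i}$. Delete from its domain the preimage of each string whose preimage has measure greater than $P2^{-3M}$. Call the resulting map $\Phi_a$ and its domain $D_a$. These are finite objects, obtained from $(N,a)$ by a partial computable procedure, and
\begin{equation}\label{eq:density}
\lambda\{z\in D_a:\sigma\preceq\Phi_a(z)\}\leq P2^{-|\sigma|}\quad\text{for all }\sigma.
\end{equation}

Fewer than $2^{3M}/P$ strings are deleted for a given $a$, so each has complexity at most $3M-N+O(\log N)$. For large $N$, none of them is $y\uh3M$. Moreover, Theorem~\ref{thm:LK} gives $K^x(y\uh3M)\leq K(N)+O(1)<N$. Hence for large $N$,
\begin{equation}\label{eq:someindex}
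x\notin\mathcal E^0\ \Longrightarrow\ \Phi_a(x)=y\uh3M\text{ for some active }a.
\end{equation}

For active $a$ and strings $\sigma,\tau$ of the same length $\ell\leq2M$, put
\[
\pi_a(\sigma\mid\tau)=2^\ell\,\lambda\{z\in D_a:\tau\preceq z,\ \sigma\preceq\Phi_a(z)\}.
\]
Note that $\sum_\sigma\pi_a(\sigma\mid\tau)\leq1$. In Steps 3 and 4 we fix an active $a$, and $\sigma$ and $\tau$ always have equal length. For $\sigma,\tau\in\mathcal W$ of length $\ell$, and $u=u_h(\sigma)$, put
\[
v_h(\sigma,\tau)=2^{\ell+u}\,\lambda\{z\in D_a:\tau\preceq z,\ \sigma0^u\preceq\Phi_a(z)\}.
\]
From~\eqref{eq:density} and the definitions,
\begin{equation}\label{eq:v}
\sum_\tau v_h(\sigma,\tau)\leq P
\qquad\text{and}\qquad
v_h(\sigma,\tau)\leq2^{U_h}\pi_a(\sigma\mid\tau).
\end{equation}
For $z\in D_a$, the \emph{type} of a mark $(h,\ell)$ of $\Phi_a(z)$ is the triple $(h,\Phi_a(z)\uh\ell,z\uh\ell)$. For any set $\mathcal T$ of types,
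\begin{equation}\label{eq:mean}
\int_{D_a}\bigl(\text{weight of the marks with type in }\mathcal T\bigr)\,d\lambda
=\frac1H\sum_{(h,\sigma,\tau)\in\mathcal T}\mu(\tau)\,v_h(\sigma,\tau).
\end{equation}

\paragraph{Step 3: few marks are unlikely.}
Call a mark of type $(h,\sigma,\tau)$ \emph{unlikely} if $\pi_a(\sigma\mid\tau)<\eta_h$. Put
\[
v(\sigma,\tau)=\frac1H\sum_{h\,:\,\pi_a(\sigma\mid\tau)<\eta_h}v_h(\sigma,\tau).
\]
For every $h$ in this sum except the largest, we also have $\pi_a(\sigma\mid\tau)<\eta_{h+1}$, and so $v_h(\sigma,\tau)\leq1/H$ by~\eqref{eq:v}. The remaining term is at most $P$. Together with~\eqref{eq:v}, this gives
\begin{equation}\label{eq:vbounds}
v(\sigma,\tau)\leq\frac{2P}{H},\qquad
\sum_\sigma v(\sigma,\tau)\leq2^U,\qquad
\sum_\tau v(\sigma,\tau)\leq P.
\end{equation}

Let $p=2^{-U}/H$. Form a set $R\subseteq\mathcal W$ by including each string independently with probability $p$, and put $v_R(\tau)=\sum_{\sigma\in R}v(\sigma,\tau)$. The expectation of $\mu(R)$ is $p$. By~\eqref{eq:vbounds},
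\[
\mathbb E\,v_R(\tau)^2\leq p^2\Bigl(\sum_\sigma v(\sigma,\tau)\Bigr)^2+p\sum_\sigma v(\sigma,\tau)^2
\leq\frac{3pP}{H}\sum_\sigma v(\sigma,\tau).
\]
Since $\mu(\sigma)=\mu(\tau)$, it follows that $\mathbb E\sum_\tau\mu(\tau)v_R(\tau)^2\leq3pP^2/H$.

For $z\in D_a$, let $S(z)$ be the total weight of the unlikely marks of $\Phi_a(z)$. Let $S_R(z)$ be the total weight of those unlikely marks $(h,\ell)$ for which $\Phi_a(z)\uh\ell\in R$. Each $\ell$ carries weight at most $2^U/M$. So for fixed $z$, the variable $S_R(z)$ has mean $pS(z)$ and variance at most $pS(z)2^U/M$. If $S(z)\geq1/10$, Chebyshev's inequality shows that $S_R(z)<p/20$ with probability at most $40\cdot2^U/(Mp)\leq1/H$.

By three applications of Markov's inequality, there is a set $R$ such that
\begin{gather}
\mu(R)\leq4p,\qquad\sum_\tau\mu(\tau)v_R(\tau)^2\leq\frac{12pP^2}{H},\label{eq:R1}\\
\lambda\{z\in D_a:S(z)\geq1/10\text{ and }S_R(z)<p/20\}\leq4/H.\label{eq:R2}
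\end{gather}
These conditions are decidable given $\Phi_a$. From now on $R$ is the first set satisfying them, so $R$ is computed from $(N,a)$. By the coding theorem, every $\sigma\in R$ satisfies
\[
K(\sigma)\leq-\log\frac{\mu(\sigma)}{4p}+3N+O(\log N).
\]
Let
\[
B=\{\tau\in\mathcal W:2^{-K(\tau)}\geq\mu(\tau)/(pP)\}.
\]
Kraft's inequality gives $\mu(B)\leq pP$. Since $P=2^{4N}$ and $K(x\uh\ell)\leq K(y\uh\ell)+c$, for large $N$ we have
\begin{equation}\label{eq:RB}
y\uh\ell\in R\ \Longrightarrow\ x\uh\ell\in B.
\end{equation}

Let $T(z)$ be the total weight of the unlikely marks $(h,\ell)$ for which both $\Phi_a(z)\uh\ell\in R$ and $z\uh\ell\in B$. By~\eqref{eq:mean}, \eqref{eq:R1} and the Cauchy--Schwarz inequality,
\[
\int_{D_a}T\,d\lambda=\sum_{\tau\in B}\mu(\tau)v_R(\tau)
\leq\Bigl(pP\cdot\frac{12pP^2}{H}\Bigr)^{1/2}\leq\frac{4p}{P^2}.
\]
Let $\mathcal E^1_a$ be the union of the set in~\eqref{eq:R2} and the set $\{z\in D_a:T(z)\geq p/20\}$. Then
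\[
\lambda(\mathcal E^1_a)\leq4/H+80/P^2.
\]
If $N$ is large and $\Phi_a(x)=y\uh3M$, then $T(x)=S_R(x)$ by~\eqref{eq:RB}. If in addition $x\notin\mathcal E^1_a$, it follows that $S(x)<1/10$.

\paragraph{Step 4: few marks are ambiguous.}
Call $\sigma$ an \emph{$h$-candidate} for $\tau$ if $\pi_{a'}(\sigma\mid\tau)\geq\eta_h$ for some active $a'$. Each $\tau$ has at most $W_h$ of them. For a real $z$, let $\mathcal C_h(z)$ consist of the $h$-candidates for $z\uh1,\ldots,z\uh2M$. We apply Lemma~\ref{lem:labels} to this set, with $\varepsilon_h$ and $\beta_h$. Whether a string of length $\ell$ is supported or identified in $\mathcal C_h(z)$ depends only on $z\uh\ell$.

Let $\mathcal A_h$ be the set of pairs $(\sigma,\tau)$ of strings in $\mathcal W$ such that $\pi_a(\sigma\mid\tau)\geq\eta_h$ but $\sigma$ is not identified in $\mathcal C_h(z)$ for $z\succeq\tau$. Call a mark of type $(h,\sigma,\tau)$ \emph{ambiguous} if $(\sigma,\tau)\in\mathcal A_h$.

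By Lemma~\ref{lem:labels}, for each $z\in D_a$ there are at most $4\varepsilon_hM$ lengths $\ell$ with $(\Phi_a(z)\uh\ell,z\uh\ell)\in\mathcal A_h$. Integrating over $D_a$ gives
\[
\sum_{(\sigma,\tau)\in\mathcal A_h}\mu(\tau)\,\pi_a(\sigma\mid\tau)\leq4\varepsilon_h.
\]
On $\mathcal A_h$ we have $v_h(\sigma,\tau)\leq P\leq(P/\eta_h)\,\pi_a(\sigma\mid\tau)$. By~\eqref{eq:mean}, the total weight of the ambiguous marks therefore has integral at most
\[
\frac1H\sum_{h<H}\frac{4P\varepsilon_h}{\eta_h}=\frac{4P}{H}.
\]
Let $\mathcal E^2_a$ be the set of $z\in D_a$ for which this weight is at least $1/10$. Then $\lambda(\mathcal E^2_a)\leq40P/H$.

\paragraph{Step 5: a Demuth test.}
Let $\mathcal G_N$ be the union of $\mathcal E^0$ and the clopen sets $\mathcal E^1_a$ and $\mathcal E^2_a$, over all active $a$. This is a $\Sigma^0_1$ class of measure $O(2^{-N})$. An index for it can be computed from $N$, the set of active pairs, and the set $B$. These two sets are uniformly c.e.\ and have computably bounded size. So $(\mathcal G_N)$ is a Demuth test, and $x\notin\mathcal G_N$ for all large $N$.

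For such $N$, fix $a$ as in~\eqref{eq:someindex}. Taking $z=x$ in Steps 3 and 4, and using Step 1, we see that the marks of $y$ which are neither unlikely nor ambiguous have total weight at least $3/10$.

\paragraph{Step 6: decoding.}
Put $\Delta(n)=n-K(x\uh n)+\log(MH)$. Consider a mark of $y$ with run length $u$ that ends at $n$. We have $w_N(y\uh n)\geq2^u/(MH)$. By (ii) and the coding theorem,
\[
K(x\uh n)\leq K(y\uh n)+c\leq n-u+\log(MH)+O(\log N).
\]
Since $u\geq2^N$, this gives $\Delta(n)\geq3u/4$ for large $N$.

If $\Delta(n)>5u/4$, the weight of the mark is less than $2^{-u/4}2^{n-K(x\uh n)}$. The pair $(n,u)$ determines the mark, so such marks have total weight at most
\[
\sum_{u\geq2^N}2^{-u/4}\cdot\sum_n2^{n-K(x\uh n)}.
\]
By Theorem~\ref{thm:MY}(1), this is less than $1/10$ for large $N$. There remain marks of total weight at least $1/5$ that are neither unlikely nor ambiguous and satisfy $3u/4\leq\Delta(n)\leq5u/4$.

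Let $n$ be the end of one of these marks. From a shortest description of $x\uh n$ we recover $y\uh n$ as follows.
\begin{enumerate}
\item Find $x\uh n$ and $K(x\uh n)$, then the unique $N$ with $M_N<n\leq3M_N$, and then $\Delta(n)$.
\item Find the unique power of two $u$ with $3u/4\leq\Delta(n)\leq5u/4$. Write $u=u(h,b)$ and put $\ell=n-u$.
\item Enumerate the $\varepsilon_h$-supported members of $\mathcal C_h(x)$ of length $\ell$ until one appears with label $b$. Call it $\sigma$, and output $\sigma0^u$.
\end{enumerate}
The enumeration in the last step needs only $x\uh\ell$. It is effective because being a candidate is a c.e.\ condition, and a supported string stays supported when further candidates appear. Since the mark is neither unlikely nor ambiguous, $y\uh\ell$ is identified in $\mathcal C_h(x)$. Hence $\sigma=y\uh\ell$, and the output is $y\uh n$.

This is a single algorithm with no parameters, so $K(x\uh n,y\uh n)\leq K(x\uh n)+c_0$ for an absolute constant $c_0$. This proves (iii), and with it Proposition~\ref{prop:weights}.\qed

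\section{The case of computable randomness}\label{sec:cr}

Part (c) of the question is the case $A=\emptyset^{(n-1)}$ of the following result.

\begin{theorem}\label{thm:cr}
Let $A\geq_T\emptyset'$. If $x$ is computably random relative to $A$ and $x\leq_K y$, then $y$ is computably random relative to $A$.
\end{theorem}

We shall turn a martingale succeeding on $y$ into a measure, and push this measure forward along a total functional sending $y$ to $x$. Theorem~\ref{thm:rigid} and the next lemma provide the functional.

\begin{lemma}\label{lem:tt}
If $y$ is Schnorr $2$-random and $x$ is $K$-trivial relative to $y$, then there is a total $\emptyset'$-computable functional $\Psi:\cs\to\cs$ with $\Psi(y)=x$.
\end{lemma}

\begin{proof}
This is proved in Appendix~\ref{appendix}.
\end{proof}

We must also know that the functional does not spread the martingale's capital too thinly.

\begin{lemma}\label{lem:share}
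Let $x$ be Schnorr $2$-random and $x\leq_K y$. Let $\Psi$ be a total $\emptyset'$-computable functional with $\Psi(y)=x$. Then there is $\theta>0$ such that for infinitely many $n$,
\[
\lambda\bigl([y\uh n]\cap\Psi^{-1}[x\uh n]\bigr)\geq\theta2^{-n}.
\]
\end{lemma}

\begin{proof}
Let $c$ witness $x\leq_K y$, and take $w_N$ and $c_0$ from Proposition~\ref{prop:weights}. Call $\tau$ a \emph{partner} of $\rho$ if $|\tau|=|\rho|$ and $K(\tau,\rho)\leq K(\rho)+c+c_0$. If $n$ is good, then $x\uh n$ is a partner of $y\uh n$. By~\eqref{eq:coding}, there is an integer $J\geq1$ such that every string has at most $J$ partners.

Put $\theta=1/(10J)$. Call a partner $\tau$ of $\rho$ \emph{thin} if $\lambda([\rho]\cap\Psi^{-1}[\tau])<\theta2^{-|\rho|}$. Define
\[
g_N(z)=\sum\{w_N(z\uh n):\Psi(z)\uh n\text{ is a thin partner of }z\uh n\}.
\]
For $|\alpha|\leq N$, Proposition~\ref{prop:weights}(ii) gives
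\[
\int_{[\alpha]}g_N\,d\lambda\leq J\theta\sum_{\rho\succeq\alpha}w_N(\rho)2^{-|\rho|}=\frac{2^{-|\alpha|}}{10}.
\]
So the set $\mathcal F_N=\{z:g_N(z)\geq1/5\}$ has relative measure at most $1/2$ in each cylinder of length $N$. It is clopen, and $\emptyset'$ computes its canonical index uniformly in $N$.

Given any $N_0$, use $\emptyset'$ to choose $N_0<N_1<\cdots$ such that membership in $\mathcal F_{N_k}$ depends only on the first $N_{k+1}$ bits. The sets $\bigcap_{i<k}\mathcal F_{N_i}$ have measure at most $2^{-k}$ and form a limit test. By Theorem~\ref{thm:ab}, $y$ is Schnorr $2$-random, so $y\notin\mathcal F_N$ for some $N\geq N_0$.

Thus $g_N(y)<1/5$ for infinitely many $N$. For each large such $N$, Proposition~\ref{prop:weights}(iii) gives a good $n>N$ at which the partner $x\uh n$ is not thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
The real $x$ is Schnorr $2$-random, hence Demuth random. By Theorem~\ref{thm:ab}, $y$ is Schnorr $2$-random, and by Theorem~\ref{thm:rigid}, $x$ is $K$-trivial relative to $y$. Take $\Psi$ from Lemma~\ref{lem:tt} and $\theta$ from Lemma~\ref{lem:share}.

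Suppose that an $A$-computable martingale $d$ succeeds on $y$. By the savings trick, we may assume that for each $k$ some prefix of $y$ has $d\geq k$ on all its extensions. Let $\nu$ be the measure with $\nu([\sigma])=d(\sigma)2^{-|\sigma|}$. For each $k$ and all large $n$, we then have $\nu\geq k\lambda$ on $[y\uh n]$.

Since $\Psi$ is total and $A$-computable, the induced measure $\nu_\Psi=\nu\circ\Psi^{-1}$ is $A$-computable (this is the lemma on induced measures in~\cite[Section 2]{BP12}, relativized). Hence $e(\tau)=2^{|\tau|}\nu_\Psi([\tau])$ is an $A$-computable martingale. For each $k$, Lemma~\ref{lem:share} gives an $n$ with
\[
e(x\uh n)\geq2^n\,\nu\bigl([y\uh n]\cap\Psi^{-1}[x\uh n]\bigr)\geq k\theta.
\]
So $e$ succeeds on $x$, a contradiction.
\end{proof}

Theorems~\ref{thm:ab} and~\ref{thm:cr} together prove Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:cr} is specific to $\leq_K$, and we make no claim about computable $n$-randomness in the $C$-degrees or the van Lambalgen degrees.

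\appendix
\section{Appendix}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
We use the characterization of Schnorr randomness by total Solovay tests, due to Downey and Griffiths (see~\cite[Section 7.1]{DH10}), relative to $\emptyset'$. It says that $x$ fails to be Schnorr $2$-random exactly when it lies in infinitely many members of a $\emptyset'$-computable sequence of cylinders whose measures have a finite $\emptyset'$-computable sum.

Given a limit test, split each component into disjoint cylinders. The measure of a $\Sigma^0_1$ class is uniformly computable in $\emptyset'$, and the bound $O(2^{-k})$ controls the tails, so we obtain such a sequence. Conversely, given such a sequence, use $\emptyset'$ to find $n_0<n_1<\cdots$ such that the cylinders with index at least $n_k$ have total measure at most $4^{-k}$. Let $\mathcal G_k$ be the union of those with index in $[n_k,n_{k+1})$.
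\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
We first show that a string has at most $\varepsilon L$ prefixes that lie in $\mathcal C$ and are not supported. Take the longest such prefix, of length $\ell$ say. There is $d\geq1$ such that fewer than $\varepsilon d$ of the prefixes with length in $(\ell-d,\ell]$ lie in $\mathcal C$. Repeat with the longest such prefix of length at most $\ell-d$, and so on. The resulting intervals are disjoint and cover the lengths of all the prefixes in question, which gives the bound.

It now suffices to find a labelling such that, for every $\mathcal C$, there are at most $\varepsilon L$ lengths at which two supported strings share a label.

Let $\mathcal S$ be the set of supported members of $\mathcal C$. Starting from the root, build the tree of their prefixes by adding the members of $\mathcal S$ one at a time. When $\sigma$ is added, the new nodes are its $d$ longest prefixes for some $d\geq0$, and at least $\varepsilon d$ of them lie in $\mathcal C$. So the tree has at most $1+WL/\varepsilon$ nodes. A traversal of the tree describes $\mathcal S$ with three bits per node: two for the presence of children and one for membership in $\mathcal S$. As $\mathcal C$ varies, there are therefore at most $64^{WL/\varepsilon}$ possible sets $\mathcal S$.

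Choose the labels independently and uniformly, with $\Lambda\geq W^2$. For fixed $\mathcal S$, two members of a given length share a label with probability at most $W^2/\Lambda$, and these events are independent for different lengths. The probability that for some $\mathcal S$ this happens at more than $\varepsilon L$ lengths is thus at most
\[
\Bigl(64^{W/\varepsilon}\cdot2\cdot(W^2/\Lambda)^{\varepsilon}\Bigr)^L.
\]
This is less than $1$ for a suitable $\Lambda$ computed from $W$ and $\varepsilon$ alone. So a labelling with the required property exists, and a finite search finds one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tt}]
By Theorem~\ref{thm:Nies}, there are an oracle procedure and a computable function $b\geq1$ such that, with oracle $y$, the procedure approximates $x(j)$ starting from the value $0$ and making at most $b(j)$ changes. For $1\leq i\leq b(j)$, let $\mathcal O_{j,i}$ be the $\Sigma^0_1$ class of oracles with which the procedure makes at least $i$ changes at $j$. Then $x(j)$ is the parity of the number of $i$ with $y\in\mathcal O_{j,i}$.

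Using $\emptyset'$, find clopen sets $\mathcal O'_{j,i}\subseteq\mathcal O_{j,i}$ with $\lambda(\mathcal O_{j,i}\setminus\mathcal O'_{j,i})\leq2^{-j}/b(j)$. Let $\Psi(z)(j)$ be the parity of the number of $i$ with $z\in\mathcal O'_{j,i}$. This functional is total and $\emptyset'$-computable. The classes $\bigcup_i(\mathcal O_{j,i}\setminus\mathcal O'_{j,i})$ form a limit test, so $\Psi(y)(j)=x(j)$ for all but finitely many $j$. Replacing those finitely many output bits by constants gives $\Psi(y)=x$.
\end{proof}

\end{document}
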